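\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bw}{\mathbf w}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\let\wt\widetilde
\begin{document}

\title[Values of the generalized $q$-logarithm]{On algebraic relations between values of the generalized $q$-logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a number field and $p\in K$, $|p|>1$. We study the values of
$$
\ell_p(x,z)=x\sum_{n=1}^\infty\frac{z^n}{p^n-x}
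$$
at points of $K$. Apart from finitely many classes modulo $p^{\ZZ}$, every algebraic relation of bounded degree between a bounded number of such values comes from a functional identity. In particular, for any $r$ and $d$, any $r$ values at unrelated non-exceptional points satisfy no relation of degree $d$. We also prove irrationality, with no exceptional points, for $p=a/b$ with $\log|b|<0.4026\log|a|$, and we bound the irrationality exponent by $6.34$ when $p$ is an integer.
\end{abstract}

\maketitle

\section{Historical notes}
\label{s1}

In 1947, S.~Chowla \cite{Ch47} conjectured that $\sum_{n\ge1}1/(p^n-1)$ is irrational for every rational $p$ with $|p|>1$. P.~Erd\H os \cite{Er48} settled the case of integers $p>1$ a year later. For integer $p$, the work of J.-P.~B\'ezivin \cite{Be88} and P.~Borwein \cite{Bo91} then gave the irrationality of the $q$-logarithm $\sum_{n\ge1}z^n/(p^n-1)$ at nonzero rational points. Here and below $q=1/p$.

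The symmetric function
\begin{equation}
\ell_p(x,z)=x\sum_{n=1}^\infty\frac{z^n}{p^n-x}=\sum_{m,n\ge1}q^{mn}x^mz^n,
\qquad |x|,|z|<|p|,
\label{def}
\end{equation}
reduces to the $q$-logarithm at $x=1$. P.~Bundschuh and W.~Zudilin \cite{BZ08} treated it when $x$, $z$ and $p$ are multiplicatively dependent. Zudilin \cite{Zu16} removed this restriction: $\ell_p(x,z)$ is irrational for every integer $p$, $|p|>1$, and all nonzero rational $x\notin\{p,p^2,\dots\}$ and $z$ with $|z|<|p|$. He also remarked, without giving constants, that his method should reach rational $p$ with a small denominator and produce irrationality measures. The explicit measures that we know of, from \cite{Zu04,BZ07} to the recent paper of J.~Koizumi and A.~Yokoi \cite{KY26}, concern special values of the parameters.

Much less is known about several values. Y.~Tachiya \cite{Ta04} proved the linear independence of $1$, $\ell_p(1,1)$ and $\ell_p(1,-1)$ over $\QQ$ for integer $p$. Bundschuh and K.~V\"a\"an\"anen \cite{BV10} replaced $-1$ by a primitive cube root of unity, working over the Eisenstein integers. We know of no published independence result for values at unrelated points, nor of one that applies to an arbitrary algebraic base.

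The classical way to reach arbitrary number fields is to allow some exceptional points, as in the Schneider--Lang theorem and E.~Bombieri's version of it in several variables \cite{Bom70}. Bundschuh and M.~Waldschmidt \cite{BW89} applied the Gel'fond--Schneider method to single values of the Tschakaloff function. We work in this tradition, with many variables at once.

\section{Principal results}
\label{s2}

Fix a number field $K\subset\CC$ and $p\in K$ with $|p|>1$. Collecting the terms of \eqref{def} with $\min(m,n)=k$ gives
\begin{equation}
\ell_p(x,z)=\sum_{k=1}^\infty q^{k^2}(xz)^k\frac{1-q^{2k}xz}{(1-q^kx)(1-q^kz)},
\label{cl}
\end{equation}
which continues $\ell_p$ meromorphically to $\CC^2$. Call a nonzero number \emph{admissible} if it is not among $p,p^2,\dots$; the function is holomorphic at every pair of admissible numbers. The \emph{class} of $x\in K^*$ is its image in $K^*/p^{\ZZ}$. Changing admissible $x,z$ within their classes changes $\ell_p(x,z)$ by an invertible affine map over $K$ (see \eqref{shift} below). Two numbers $x,z$ are \emph{related} if $x^mz^n\in p^{\ZZ}$ for some nonzero integers $m,n$.

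Fix also positive integers $r,d$ and a nonzero finite-dimensional $K$-subspace $\Omega$ of $\CC$. The basic case is $\Omega=K$, but $\Omega$ may contain any finitely many complex numbers. We call numbers \emph{$(\Omega,d)$-independent} if they satisfy no nonzero polynomial of total degree at most $d$ with coefficients in $\Omega$.

\begin{theorem}
\label{th1}
All arguments below are admissible elements of $K$.
\begin{itemize}
\item[(a)] For all but finitely many pairs of classes, the number $\ell_p(x,z)$ is $(\Omega,d)$-independent. In particular, it is not algebraic of degree at most $d$ over $K$.
\item[(b)] Fix $x$ with no positive power in $p^{\ZZ}$. There is a finite set of classes such that $\ell_p(x,z_1),\dots,\ell_p(x,z_r)$ are $(\Omega,d)$-independent whenever the classes of $z_1,\dots,z_r$ are distinct and lie outside this set.
\item[(c)] There is a finite set of classes such that $\ell_p(x_1,z_1),\dots,\ell_p(x_r,z_r)$ are $(\Omega,d)$-independent whenever the classes of $z_1,\dots,z_r$ lie outside this set and no $z_i$ is related to another $z_j$ or to any of $x_1,\dots,x_r$.
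\end{itemize}
\end{theorem}

For example, let $p$ be any rational number with $|p|>1$. By (c), the numbers
$$
1,\quad \sum_{n=1}^\infty\frac{m_1^{-n}}{p^n-1},\quad\dots,\quad\sum_{n=1}^\infty\frac{m_r^{-n}}{p^n-1}
$$
are linearly independent over $\QQ$ for all distinct primes $m_1,\dots,m_r$ beyond a bound depending only on $p$ and $r$.

When both arguments vary, it is not enough to ask for distinct pairs of classes, because \eqref{def} implies
$$
\ell_p(x,z^2)+\ell_p(-x,z^2)=\ell_p(x^2,z)+\ell_p(x^2,-z).
$$
The next theorem, from which we deduce Theorem~\ref{th1}, says that functional identities account for everything outside a finite set. It makes no assumption on the points. The form of the statement is modelled on F.~Beukers' theorem for $E$-functions \cite{Beu06}.

\begin{theorem}
\label{th2}
There is a finite set $\cE$ of classes, depending only on $K,p,r,d,\Omega$, with the following property. Let $x_1,z_1,\dots,x_r,z_r\in K$ be admissible, and let $Q(F_1,\dots,F_r)$ be a polynomial of degree at most $d$ with coefficients in $\Omega$ such that
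$$
Q\bigl(\ell_p(x_1,z_1),\dots,\ell_p(x_r,z_r)\bigr)=0.
$$
Then there are integers $u_i,v_i$ and $\wt Q\in\CC[t,F_1,\dots,F_r]$ such that $\wt Q|_{t=1}=Q$ and
$$
\wt Q\bigl(t,\ell_p(x_1t^{u_1},z_1t^{v_1}),\dots,\ell_p(x_rt^{u_r},z_rt^{v_r})\bigr)=0
$$
identically in $t$. Moreover, $u_i\ne0$ if the class of $x_i$ is not in $\cE$, and $v_i\ne0$ if the class of $z_i$ is not in $\cE$.

If $x_1=\dots=x_r=x$ is fixed in advance and $\cE$ is allowed to depend on $x$, one can take $u_1=\dots=u_r=0$.
\end{theorem}

Our last result has no exceptional points. Let $h$ be the absolute logarithmic Weil height. Put $D=[K:\QQ]$ if $K\subset\mathbb R$ and $D=[K:\QQ]/2$ otherwise, so that Liouville's inequality reads
\begin{equation}
\bigl|\log|\theta|\bigr|\le Dh(\theta),\qquad\theta\in K^*.
\label{liou}
\end{equation}
With $G=0.91596\dots$ denoting Catalan's constant, set
$$
H(\theta)=e^{Dh(\theta)},\qquad
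\lambda=\frac{Dh(p)}{\log|p|},\qquad
\lambda_0=\frac{120\pi^2}{65\pi^2+72G}=1.6740\dots.
$$

\begin{theorem}
\label{th3}
If $\lambda<\lambda_0$, then $\ell_p(x,z)\notin K$ for all admissible $x,z\in K$. Furthermore, for every $\nu>\bigl(1-(\lambda/\lambda_0)^{1/3}\bigr)^{-1}$ the inequality
$$
|\ell_p(x,z)-\theta|<H(\theta)^{-\nu}
$$
has only finitely many solutions $\theta\in K$.
\end{theorem}

For $K=\QQ$ and $p=a/b$ in lowest terms, the hypothesis holds when $\log|b|<0.4026\log|a|$. For integer $p$ we have $\lambda=1$, and we recover the main theorem of \cite{Zu16} with irrationality exponent less than $6.34$.

\medskip
We use the notation $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, including $n=\infty$. The height of a vector is the affine one, that is, the projective height of the vector with an extra coordinate $1$.

\section{Functional equations}
\label{s3}

Two facts can be read off from \eqref{cl}. First, $(qx;q)_\infty(qz;q)_\infty\ell_p(x,z)$ is entire, and the logarithm of its modulus is at most $O\bigl((1+\log^+|x|+\log^+|z|)^2\bigr)$. Second, for admissible $x_0$ and $k\ge1$,
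\begin{equation}
(1-q^kz)\ell_p(x,z)\text{ is holomorphic at }(x_0,p^k),\text{ with value }x_0^k\ne0.
\label{pole}
\end{equation}

Iterating the equations
\begin{equation}
\ell_p(x,z)=\frac{qxz}{1-qx}+z\ell_p(qx,z)=\frac{qxz}{1-qz}+x\ell_p(x,qz)
\label{fe}
\end{equation}
we obtain, for all $a,b\in\ZZ$,
\begin{gather}
\ell_p(q^ax,q^bz)=q^{-ab}x^{-b}z^{-a}\bigl(\ell_p(x,z)-S_{a,b}(x,z)\bigr),
\label{shift}\\
S_{a,b}(x,z)=\sum_{k=1}^a\frac{q^kxz^k}{1-q^kx}+\sum_{m=1}^b\frac{q^mx^mz}{1-q^mz}-\sum_{k=1}^a\sum_{m=1}^bq^{mk}x^mz^k.
\nonumber
\end{gather}
Here $\sum_{k=1}^a$ means $-\sum_{k=a+1}^0$ when $a<0$. No denominator vanishes if $x,z,q^ax,q^bz$ are admissible. Since $\ell_p$ is not a rational function, the affine maps in \eqref{shift} compose according to the addition of the pairs $(a,b)$.

A \emph{family} of dimension $n\ge0$ is a map
$$
\Psi\colon y\mapsto\bigl(X_1(y),Z_1(y),\dots,X_r(y),Z_r(y)\bigr),\qquad y\in(\CC^*)^n,
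$$
whose coordinates are Laurent monomials with coefficients in $K^*$, the constant coordinates being admissible. Fix a family with $n\ge1$. For $\gamma\in\ZZ^n$ write $q^\gamma y=(q^{\gamma_1}y_1,\dots,q^{\gamma_n}y_n)$, and put $\Gamma(N)=\{0,\dots,N\}^n$. A point $\xi$ is \emph{regular} if no nonconstant coordinate of $\Psi$ takes a value in $p^{\ZZ}$ at $\xi$. All points $q^\gamma\xi$ are then regular. They form a Zariski dense set, because $q$ is not a root of unity.

Let $f_i=\ell_p(X_i,Z_i)$, and let $\omega_1,\omega_2,\dots$ be a $K$-basis of $\Omega$. Let $\bg$ be the column of all the functions
$$
\omega_jf_1^{J_1}\cdots f_r^{J_r},\qquad J_1+\dots+J_r\le d,
$$
arranged by increasing degree, and let $R$ be their number. By \eqref{shift},
\begin{equation}
\bg(q^\gamma y)=A_\gamma(y)\bg(y),\qquad
A_{\gamma+\gamma'}(y)=A_{\gamma'}(q^\gamma y)A_\gamma(y).
\label{sys}
\end{equation}
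The matrices $A_\gamma\in GL_R(K(y))$ are lower triangular with Laurent monomials on the diagonal. They are defined and invertible at every regular point.

A \emph{relation} at a regular point $\xi\in(K^*)^n$ is a row $\bc\in K^R$ with $\bc\,\bg(\xi)=0$. It \emph{lifts} if there is a row $\mathbf e$ with entries in $\CC(y)$, defined at $\xi$, such that $\mathbf e\,\bg=0$ identically and $\mathbf e(\xi)=\bc$. Given a relation $\bc_\xi$ at $\xi$, the row
$$
\bc_{\xi,\gamma}=\bc_\xi A_\gamma(\xi)^{-1}
$$
is a relation at $q^\gamma\xi$.

In this section and the next two, the constants $\alpha,C_1,C_2,\dots$ are positive and depend only on $K,p,\Psi,d,\Omega$. It is essential that they do not depend on the points $\xi$ or on the relations.

\begin{lemma}
\label{lem1}
For all sufficiently large $N$, depending on $\xi$ and $\bc_\xi$, we have $h(\bc_{\xi,\gamma})\le C_1N^2$ for every $\gamma\in\Gamma(N)$.
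\end{lemma}

\begin{proof}
The entries of $A_\gamma(\xi)^{-1}$ are fixed polynomials in the numbers $q^{ab}x^bz^a$ and $S_{a,b}(x,z)$, where $(x,z)=(X_i(\xi),Z_i(\xi))$ and $a,b=O(N)$. Each of these numbers is a quotient of two polynomials in $q,x,z$ with integer coefficients, of degree $O(N^2)$ in $q$, degree $O(N)$ in $x,z$, and length $e^{O(N)}$. Its height is therefore $O(N^2)+O_\xi(N)$.
\end{proof}

\section{Pad\'e-type approximations}
\label{s4}

For $m\in\ZZ^n$ put $|m|=\max_j|m_j|$, and measure the degree of Laurent polynomials with this norm. Let $\TT$ be the torus $|y_1|=\dots=|y_n|=1$. The column
$$
\bG=\prod_{i=1}^r(qX_i;q)_\infty^d(qZ_i;q)_\infty^d\cdot\bg=\sum_{m\in\ZZ^n}\bG_my^m
$$
is nonzero and holomorphic on $(\CC^*)^n$, and $\log|\bG(y)|\le O\bigl(1+\max_j\log^2|y_j|\bigr)$. Apply Cauchy's inequality with one radius equal to $e^{\pm\epsilon|m|}$, for a small fixed $\epsilon$, and the others equal to $1$. This gives
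\begin{equation}
|\bG_m|\le C_2e^{-\alpha|m|^2}.
\label{decay}
\end{equation}

We now approximate a multiple of $\bG$ by Laurent polynomials that satisfy given relations exactly. The argument is a variant, for matrices of unknown rank, of the determinant method of \cite{BP89,La91}.

\begin{lemma}
\label{lem2}
There is a positive integer $B$, depending only on $K,p,\Psi,d,\Omega$, with the following property. Let $\cS\subset(K^*)^n$ be a finite nonempty set of regular points, with a nonzero relation $\bc_\xi$ at each $\xi\in\cS$. For every sufficiently large $N$ there are a Laurent polynomial $U$ and a column $\bP$ of Laurent polynomials, with complex coefficients and of degree at most $2BN$, such that
\begin{gather}
\bc_{\xi,\gamma}\bP(q^\gamma\xi)=0\qquad(\xi\in\cS,\ \gamma\in\Gamma(N)),
\label{exact}\\
\max_{\TT}|U|=1,\qquad \max_{\TT}|\bP-U\bG|\le e^{-N^2}.
\label{close}
\end{gather}
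\end{lemma}

\begin{proof}
Put $L=BN$. Columns $\bP$ of degree at most $2L$ form a space of dimension $E=R(4L+1)^n$, which we equip with the Euclidean norm of the coefficients. Polynomials $U$ of degree at most $L$ form a space of dimension $E'=(2L+1)^n\ge E/(2^nR)$.

Let $M$ be the matrix of the linear system \eqref{exact}. Its entries lie in $K$, and it has $|\cS|(N+1)^n$ rows. By Lemma~\ref{lem1}, each row has height at most $C_3LN$ for large $N$. Hence, by \eqref{liou}, every singular value of $M$ is at most $e^{C_4LN}$, and every nonzero minor has modulus at least $e^{-C_4ELN}$. The square of the product of the nonzero singular values is the sum of the squared moduli of the minors of order $\operatorname{rank}M$. So this product is at least $e^{-C_4ELN}$.

Put $C_5=2^{n+1}RC_4$, and call a nonzero singular value \emph{small} if it is less than $e^{-C_5LN}$. There are fewer than $E'$ small singular values, since otherwise the product would be less than $e^{(C_4E-C_5E')LN}\le e^{-C_4ELN}$.

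Let $\mathbf T$ be the part of the Laurent series $U\bG$ of degree at most $2L$. It depends linearly on $U$. We can therefore choose $U$ with $\max_{\TT}|U|=1$ so that $\mathbf T$ is orthogonal to the right singular vectors of all the small singular values. If $\bP$ is the orthogonal projection of $\mathbf T$ to $\ker M$, then \eqref{exact} holds and
\begin{equation}
\|\bP-\mathbf T\|\le e^{C_5LN}\|M\mathbf T\|.
\label{proj}
\end{equation}

Let $y$ be a point of $\TT$ or one of the points $q^\gamma\xi$ in \eqref{exact}. Then $|y^m|\le e^{C_6N|m|}$. The coefficients of $U$ have modulus at most $1$, and $U\bG-\mathbf T$ involves only the $\bG_m$ with $|m|>L$. By \eqref{decay},
$$
|(U\bG-\mathbf T)(y)|\le C_2E'\sum_{|m|>L}e^{-\alpha|m|^2+2C_6N|m|}\le e^{-\alpha L^2/2},
$$
provided $B\ge8C_6/\alpha$ and $N$ is large. Since $\bc_{\xi,\gamma}\bG(q^\gamma\xi)=0$, we get $\|M\mathbf T\|\le e^{C_7LN-\alpha L^2/2}$. Together with \eqref{proj}, this gives \eqref{close} once $B$ is large in terms of $\alpha,C_5,C_7$.
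\end{proof}

We use \eqref{close} through the following standard inequality. If $\mathbb B\subset\TT$ is a fixed product of arcs and $U$ has degree $O(N)$, then
\begin{equation}
\max_{\mathbb B}|U|\ge e^{-O(N)}\max_{\TT}|U|.
\label{remez}
\end{equation}
It follows from Lagrange interpolation at equally spaced points of each arc. In particular, $\bP\ne0$ for large $N$.

\section{Lifting of relations}
\label{s5}

A subtorus will always be connected. For a proper subtorus $H\subset(\CC^*)^n$, possibly trivial, we call a set $q^{\ZZ^n}\xi H$ a \emph{$q$-coset} of $H$. The $q$-cosets of $H$ partition $(\CC^*)^n$.

The next lemma is a zero estimate of the Masser--Philippon type \cite{Ph86}. We include the proof in the form needed here. It uses B\'ezout's inequality \cite[Example 12.3.1]{Fu98}: if a subset of $(\CC^*)^n$ is defined by polynomials of total degree at most $\delta$, then the degrees of its irreducible components of codimension $c$ have sum at most $\delta^c$.

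\begin{lemma}
\label{lem3}
For positive integers $n$ and $b$ there is a finite set $\cH$ of proper subtori with the following property. Let $N>b^n$, and let $W$ be a nonzero polynomial of total degree at most $bN$. Suppose that $W(q^\gamma\xi)=0$ for all $\gamma\in\Gamma(nN)$ and all $\xi$ in a set $\cS\subset(\CC^*)^n$. Then $\cS$ is covered by at most $n^2b^n$ $q$-cosets of members of $\cH$.
\end{lemma}

\begin{proof}
Let $\cH$ consist of the proper subtori of degree at most $b^n$. It is finite: each Pl\"ucker coordinate of the lattice of one-parameter subgroups of $H$ is zero or, up to sign, the degree of a coordinate projection of $H$, and so is bounded by $\deg H$.

For $0\le i\le n$ let $Y_i\subset(\CC^*)^n$ be the set of common zeros of the $W(q^\gamma y)$, $\gamma\in\Gamma(iN)$. Fix $\xi\in\cS$. The set $\Xi_i=\{q^\gamma\xi:\gamma\in\Gamma((n-i)N)\}$ lies in $Y_i$. Let $d_i$ be the largest dimension of a component of $Y_i$ that meets $\Xi_i$. Then $n-1\ge d_0\ge\dots\ge d_n\ge0$, so $d_i=d_{i+1}=n-c$ for some $i<n$ and $c\ge1$.

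Take a component $V$ of $Y_{i+1}$ of dimension $n-c$ that meets $\Xi_{i+1}$. For $\gamma\in\Gamma(N)$, the translate $q^\gamma V$ lies in $Y_i$ and meets $\Xi_i$, so it is a component of $Y_i$. Let $k$ be the rank of the lattice $\Lambda=\{\gamma:q^\gamma V=V\}$. The Zariski closure of $q^\Lambda$ is a group of dimension $k$ that stabilizes $V$, so $k\le n-c$. Some $n-k$ coordinate vectors are independent modulo $\Lambda$, so at least $N^{n-k}$ of the translates are distinct. Thus
$$
N^{n-k}\deg V\le(bN)^c.
$$
As $N>b^n$, this forces $k=n-c$ and $\deg V\le b^c$. Hence $V$ is a coset of some $H\in\cH$, and $\xi$ lies in the $q$-coset $q^{\ZZ^n}V$.

Each $q$-coset obtained in this way contains at least $N^c$ components of $Y_i$ of codimension $c$, and different $q$-cosets give different components. So each pair $(i,c)$ yields at most $b^c$ of them.
\end{proof}

The following lemma is the main step. Its use of Wronskians follows the pattern of Shidlovsky's lemma \cite{Sh89}.

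\begin{lemma}
\label{lem4}
The regular points of $(K^*)^n$ at which some relation does not lift are covered by finitely many $q$-cosets.
\end{lemma}

\begin{proof}
Let $\cS$ be any finite nonempty set of such points, with a relation $\bc_\xi$ that does not lift at each $\xi\in\cS$. We show that $\cS$ is covered by at most $n^2b^n$ $q$-cosets of members of $\cH$, where $b$, and hence the set $\cH$ of Lemma~\ref{lem3}, does not depend on $\cS$. This suffices. Indeed, if the lemma were false, we could choose successively $n^2b^n+1$ such points, no two of them in the same $q$-coset of a member of $\cH$.

\smallskip
\emph{Step 1: an invariant subspace.} By \eqref{sys}, the operators
$$
(\tau_\gamma\mathbf v)(y)=A_\gamma(y)^{-1}\mathbf v(q^\gamma y)
$$
define a semilinear action of $\ZZ^n$ on $\CC(y)^R$. For large $N$, take $U_N$ and $\bP_N\ne0$ from Lemma~\ref{lem2}. The spans of $\{\tau_\gamma\bP_N:\gamma\in\Gamma(k)\}$ increase with $k$, so two consecutive ones coincide for some $k<R$. Their common value $\cU_N$ is stable under the standard generators of $\ZZ^n$, and hence, by dimension, under all $\tau_\gamma$.

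Choose a basis $\tau_{\gamma_1}\bP_N,\dots,\tau_{\gamma_s}\bP_N$ of $\cU_N$ with $\gamma_j\in\Gamma(R)$, and write
\begin{equation}
\tau_{\gamma_1}\bP_N\wedge\dots\wedge\tau_{\gamma_s}\bP_N=W_N\bw_N.
\label{wedge}
\end{equation}
Here $W_N$ is the first nonzero coordinate of the left-hand side in lexicographic order, say the one with index $I$, so that the $I$-th coordinate of $\bw_N$ is $1$. We pass to an infinite sequence of $N$ along which $s$ and $I$ are constant.

The matrix $\bigwedge^sA_\gamma$ is lower triangular; let the monomial $\chi_\gamma$ be its $I$-th diagonal entry. Since $\cU_N$ is stable, the vector $\bw_N$ satisfies
\begin{equation}
\Bigl(\bigwedge\nolimits^sA_\gamma(y)\Bigr)\bw(y)=\chi_\gamma(y)\bw(q^\gamma y),\qquad\gamma\in\ZZ^n.
\label{eigen}
\end{equation}
A nonzero rational solution of \eqref{eigen} is defined and nonzero at some point of any given regular orbit, because the orbit is dense. By \eqref{eigen}, it is then defined and nonzero at all points of that orbit. So evaluation at a regular point is injective on the rational solutions, and they form a finite-dimensional complex vector space.

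\smallskip
\emph{Step 2: the limit.} Fix a norm on this space. Passing to a subsequence, we may assume that $\bw_N/\|\bw_N\|\to\bw\ne0$. The Pl\"ucker relations persist in the limit, so $\bw$ represents a subspace $\cU\subset\CC(y)^R$ of dimension $s$.

We claim that $\bG\wedge\bw=0$. Otherwise there is a product of arcs $\mathbb B\subset\TT$, free from poles of the solutions of \eqref{eigen}, on which $|\bG\wedge\bw_N|/\|\bw_N\|$ is bounded away from zero for large $N$. Since $\bP_N\wedge\bw_N=0$, the estimate \eqref{close} gives $\max_{\mathbb B}|U_N|=O(e^{-N^2})$. This contradicts \eqref{remez}. Hence every row that annihilates $\cU$ also annihilates $\bg$.

Write $\ctr$ for the contraction of a row with a multivector. We claim that
\begin{equation}
\bc_\xi\ctr\bw(\xi)\ne0\qquad(\xi\in\cS).
\label{nonz}
\end{equation}
Choose an index $I'$ with $w_{I'}(\xi)\ne0$. The space $\cU$ has a basis whose rows indexed by $I'$ form the identity matrix. The other entries of this basis are, up to sign, coordinates of $\bw/w_{I'}$, so they are defined at $\xi$. If \eqref{nonz} fails, then $\bc_\xi$ annihilates the value of this basis at $\xi$. Keep the entries of $\bc_\xi$ outside $I'$ constant, and solve for those in $I'$ so that the row annihilates $\cU$. This produces a lift of $\bc_\xi$, contrary to its choice.

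\smallskip
\emph{Step 3: many zeros.} For large $N$ in our sequence, \eqref{nonz} holds with $\bw_N$ in place of $\bw$. Then \eqref{eigen} gives $\bc_{\xi,\gamma}\ctr\bw_N(q^\gamma\xi)\ne0$ for all $\gamma$. On the other hand, for $\gamma\in\Gamma(N-R)$ we have
$$
\bc_{\xi,\gamma}\,(\tau_{\gamma_j}\bP_N)(q^\gamma\xi)=\bc_{\xi,\gamma+\gamma_j}\bP_N(q^{\gamma+\gamma_j}\xi)=0
$$
by \eqref{sys} and \eqref{exact}. Contracting \eqref{wedge} with $\bc_{\xi,\gamma}$, we conclude that
$$
W_N(q^\gamma\xi)=0\qquad(\xi\in\cS,\ \gamma\in\Gamma(N-R)).
$$
Multiply $W_N$ by a monomial and by a fixed polynomial that clears the denominators coming from $A_\gamma^{-1}$, $\gamma\in\Gamma(R)$. We obtain a nonzero polynomial of total degree at most $4nRBN+O(1)$ with the same zeros $q^\gamma\xi$. Lemma~\ref{lem3} applies with $\lfloor(N-R)/n\rfloor$ in place of $N$ and with $b=5n^2RB$, which does not depend on $\cS$.
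\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
Say that an admissible point $(x_1,z_1,\dots,x_r,z_r)$ \emph{belongs} to a family $\Psi$ if its coordinates have the same classes as those of $\Psi(\xi)$ for some $\xi\in(K^*)^n$. We prove by induction on $n$ that the conclusion of the theorem holds for all points belonging to $\Psi$, with a finite set $\cE(\Psi)$, and with zero exponents at the coordinates that are constant in $\Psi$. The two assertions of the theorem are the cases where $\Psi$ is the identity map of $(\CC^*)^{2r}$ and where $\Psi(y)=(x,y_1,\dots,x,y_r)$.

We always include in $\cE(\Psi)$ the classes of the constant coordinates. For $n=0$ it is then enough to take $\wt Q=Q$ and all exponents zero.

Let $n\ge1$. The points of $(K^*)^n$ that are not regular lie in finitely many $q$-cosets. Indeed, let $u$ be primitive and $k\ge1$. A condition $\beta\xi^{ku}\in p^{\ZZ}$ confines $\xi^u$ to finitely many classes, and so confines $\xi$ to finitely many $q$-cosets of $\{y^u=1\}$. Add the $q$-cosets of Lemma~\ref{lem4}. Discarding those without $K$-points, we obtain finitely many sets $q^{\ZZ^n}\eta H$ with $\eta\in(K^*)^n$.

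For each of them choose a monomial isomorphism $\iota\colon(\CC^*)^{n'}\to H$, where $n'<n$; it is a bijection on $K$-points. Let $\Psi'(y')=\Psi(\eta\,\iota(y'))$, with the constant coordinates made admissible by multiplication by powers of $q$. Include $\cE(\Psi')$ in $\cE(\Psi)$. If $\xi$ lies in this $q$-coset, then our point belongs to $\Psi'$ and the induction hypothesis applies.

Otherwise $\xi$ is regular and all relations at $\xi$ lift. By \eqref{shift}, the equation given by $Q$ becomes a relation at $\xi$. Lift it, and substitute $y=(\xi_1t^{\gamma_1},\dots,\xi_nt^{\gamma_n})$, choosing $\gamma\in\ZZ^n$ so that the nonconstant coordinates of $\Psi$ remain nonconstant. Let $u_i,v_i$ be their exponents in $t$. Now use \eqref{shift} to return to the functions $\ell_p(x_it^{u_i},z_it^{v_i})$. We get an identity whose coefficients are rational in $t$, are defined at $t=1$, and take there the values of the coefficients of $Q$. Multiplying by a common denominator equal to $1$ at $t=1$, we obtain $\wt Q$.
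\end{proof}

\section{Poles and functional independence}
\label{s6}

\begin{lemma}
\label{lem5}
Let $x_i,z_i\in K$ be admissible and $u_i,v_i\in\ZZ$. The functions $f_i(t)=\ell_p(x_it^{u_i},z_it^{v_i})$, $1\le i\le r$, are algebraically independent over $\CC(t)$ in each of the following cases:
\begin{itemize}
\item[(a)] $r=1$ and $(u_1,v_1)\ne(0,0)$;
\item[(b)] all $v_i\ne0$, all $u_i=0$, all $x_i$ equal a number $x$ with no positive power in $p^{\ZZ}$, and the classes of the $z_i$ are distinct;
\item[(c)] all $v_i\ne0$, and no $z_i$ is related to another $z_j$ or to any $x_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We drop the index and show that $f$ has infinitely many poles. By symmetry assume $|v|\ge|u|$. For $k\ge1$ the equation $zt^v=p^k$ has $|v|$ roots, all on one circle. By \eqref{pole}, each of them is a pole unless $xt^u$ is inadmissible there, and this happens for at most $|u|$ points of the circle. This settles the case $|v|>|u|$. If $u=-v$, then $xt^u$ is small at these roots for large $k$. If $u=v$ and $x/z\notin p^{\ZZ}$, then $xt^u$ is admissible at all of them. In the remaining case, \eqref{shift} reduces the claim to the function
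$$
\ell_p(w,w)=\sum_{k\ge1}q^{k^2}w^{2k}\frac{1+q^kw}{1-q^kw},
$$
which has a pole at every $w=p^k$, $k\ge1$.

(b), (c) By \eqref{shift}, $f_i(qt)=a_if_i(t)+b_i$, where $a_i$ is a monomial and $b_i\in\CC(t)$. Let $\sigma$ be the automorphism $t\mapsto qt$, $F_i\mapsto a_iF_i+b_i$ of $\CC(t)[F_1,\dots,F_r]$. It preserves the ideal of relations between the $f_i$.

Suppose this ideal is nonzero. Take a monic element $Q$ of it whose leading monomial $F^J$, in the graded lexicographic order, is least. Then $J\ne0$, and $\sigma Q=a^JQ$ by minimality. Choose $k$ with $J_k\ge1$, and differentiate $J_i$ times in $F_i$ for $i\ne k$ and $J_k-1$ times in $F_k$. We obtain $Q'=e_0+\sum_ie_iF_i$ with $e_k\ne0$ and $\sigma Q'=a_kQ'$. Therefore $g=e_0+\sum_ie_if_i$ satisfies $g(qt)=a_k(t)g(t)$, so its set of poles in $\CC^*$ is invariant under $t\mapsto qt$.

Choose $t_0$ with $z_kt_0^{v_k}=1$, and put $t_m=p^mt_0$. We check that at every $t_m$ all arguments other than $z_kt^{v_k}$, in the functions $f_i$ with $e_i\ne0$, are admissible. In case (c), a nonconstant argument with value in $p^{\ZZ}$ would give a number related to $z_k$. In case (b) we have $a_i=x^{-v_i}$, and $\sigma Q'=a_kQ'$ gives $e_i(qt)=x^{v_i-v_k}e_i(t)$. If $e_i\ne0$, letting $t\to0$ shows that $x^{v_i-v_k}\in p^{\ZZ}$. Hence $v_i=v_k$, and $z_it_m^{v_i}\in(z_i/z_k)p^{\ZZ}$ is admissible for $i\ne k$.

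For large $|m|$, the nonzero $e_i$ have no zero or pole at $t_m$. By \eqref{pole}, $g$ then has a pole at $t_m$ when $mv_k>0$ and is holomorphic at $t_m$ when $mv_k<0$. This contradicts the invariance of the poles.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Take the set $\cE$ of Theorem~\ref{th2}, in its version with fixed $x$ for part (b). In part (a) exclude the pairs in $\cE\times\cE$, and in parts (b) and (c) exclude the classes in $\cE$. A nonzero relation $Q$ would give a nonzero $\wt Q$, contradicting the corresponding case of Lemma~\ref{lem5}.
\end{proof}

\section{Determinants}
\label{s7}

Determinants and their cyclotomic factors have been used for $q$-series in \cite{Be98,KRVZ09}, and Hankel determinants are the tool of \cite{Zu16}. We shift the two arguments of $\ell_p$ independently and consider
$$
\Delta_n(X)=\det_{0\le i,j<n}\Bigl(q^{-ij}x^{-j}z^{-i}\bigl(X-S_{i,j}(x,z)\bigr)\Bigr).
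$$
By \eqref{shift} we may assume in Theorem~\ref{th3} that $|x|$ and $|z|$ are as small as we please in terms of $q$. Put $\mu=\ell_p(x,z)$. The $(i,j)$ entry of the matrix equals
\begin{equation}
\sum_{m\ge1}x^m\frac{q^{m+j}z}{1-q^{m+j}z}\,(q^m)^i+(X-\mu)\,x^{-j}(q^{-j}/z)^i.
\label{entry}
\end{equation}
Write $V$ for the Vandermonde determinant of a set of nodes, and $\Sigma M$ for the sum of the elements of $M$. The Cauchy--Binet formula gives
\begin{gather}
\Delta_n(X)=\sum_{k=0}^n(X-\mu)^{n-k}\sum_{J,M}\pm T(J,M),
\label{CB}\\
T(J,M)=x^{\Sigma M-\Sigma J}\,V(q^M\cup q^{-J}z^{-1})
\det_{m\in M,\,j\in J'}\Bigl(\frac{q^{m+j}z}{1-q^{m+j}z}\Bigr).
\label{T1}
\end{gather}
Here $\{0,\dots,n-1\}=J\sqcup J'$, the set $M$ consists of positive integers, and $|J'|=|M|=k$. Cauchy's determinant formula shows that
\begin{multline}
T(J,M)=\pm x^{\Sigma M-\Sigma J}z^{e}q^{\Sigma M+\Sigma J'-k\Sigma J}\,V(q^M)^2V(q^{J'})V(q^{-J})\\
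\times\prod_{m\in M}\frac{\prod_{j\in J}(1-q^{m+j}z)}{\prod_{j\in J'}(1-q^{m+j}z)},
\label{T2}
\end{multline}
where the integer $e=O(n^2)$ depends only on $n$ and $k$.

\begin{lemma}
\label{lem6}
If $|x|$ and $|z|$ are small enough, the coefficient of $(X-\mu)^{n-k}$ in $\Delta_n(X)$ has modulus $|p|^{n^3/3-5k^3/6+O(n^2)}$, uniformly for $0\le k\le n$.
\end{lemma}

\begin{proof}
For small $|z|$, the last product in \eqref{T2} has modulus between $\frac12$ and $2$ for all $J,M$. Let $M_0=\{1,\dots,k\}$ and $J_0=\{k,\dots,n-1\}$. In $T(J_0,M_0)$, the factor $V(q^{M_0})^2V(q^{J_0'})$ has size $|q|^{k^3/2+O(n^2)}$, and $q^{-k\Sigma J_0}V(q^{-J_0})$ has size $|p|^{(n^3-k^3)/3+O(n^2)}$. So this term has the stated size.

For a general term put $a=\Sigma M-\Sigma M_0$ and $b=\Sigma J_0-\Sigma J$. The quotient $V(q^M)/V(q^{M_0})$ is the Schur polynomial of a partition of $a$, evaluated at $1,q,\dots,q^{k-1}$. Such a Schur polynomial is bounded coefficientwise by the $a$-th power of the sum of its variables. Hence the quotient has modulus at most $(1-|q|)^{-a}$. In the same way, the quotients for $V(q^{J'})$ and $V(q^{-J})$ are at most $(1-|q|)^{-b}$. Therefore
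$$
|T(J,M)|\le4\Bigl(\frac{|x|}{(1-|q|)^2}\Bigr)^{a+b}|T(J_0,M_0)|.
$$
The pair $(J,M)$ is determined by a partition of $a$ and a partition of $b$, so at most $4^m$ pairs have $a+b=m$. If $|x|\le(1-|q|)^2/40$, the terms other than $T(J_0,M_0)$ contribute at most $\frac49|T(J_0,M_0)|$.
\end{proof}

Now regard $q,x,z$ as indeterminates, and let $\Phi_l$ be the $l$-th cyclotomic polynomial. Put
\begin{gather*}
\Pi_n=\Delta_n(X)\prod_{i=0}^{n-1}q^{i^2}(xz)^i(qx;q)_i(qz;q)_i,\\
\mathcal C_n=\prod_{l\ge1}\Phi_l(q)^{e_l},\qquad
e_l=\sum_{\substack{c\ge2\\ c\not\equiv1\ (\mathrm{mod}\ 4)}}\max(n-cl,0).
\end{gather*}

\begin{lemma}
\label{lem7}
The quotient $\Pi_n^*=\Pi_n/\mathcal C_n$ lies in $\ZZ[q,x,z,X]$. Its length is $e^{o(n^3)}$. Its degree is at most $n$ in $X$, is $O(n^2)$ in $x$ and $z$, and is at most $\frac5{6\lambda_0}n^3+o(n^3)$ in $q$.
\end{lemma}

\begin{proof}
The polynomial $(qx;q)_i(qz;q)_j(X-S_{i,j})$ has integer coefficients, degree $O(n)$ in $x,z$, and length $e^{O(n)}$. Also $\sum_ii\pi(i)\le\sum_ii^2$ for every permutation $\pi$. Hence $\Pi_n\in\ZZ[q,x,z,X]$, with length $e^{O(n^2)}$ and the stated degrees in $x,z,X$.

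\smallskip
\emph{The degree in $q$.} We work in $\QQ(x,z,X)((p))$. The series
$$
\wt\ell(x,z)=-\sum_{m\le0}x^m\frac{q^mz}{1-q^mz}\in\QQ(x,z)[[p]]
$$
and its shifts $\wt\ell(q^ix,q^jz)$, $i,j\ge0$, converge in this field and satisfy \eqref{fe}, as one checks term by term. So \eqref{entry}, \eqref{CB} and \eqref{T1} remain valid with $\mu$ replaced by $\wt\ell(x,z)$ and $\sum_{m\ge1}$ by $-\sum_{m\le0}$. The set $M$ now consists of integers $m\le0$.

For $t\ge1$ let $\alpha_t$, $\beta_t$ and $\beta_t'$ count the elements $\ge t$ of $-M$, $J$ and $J'$ respectively, and put $N_t=\alpha_t+\beta_t$. The Vandermonde determinant in \eqref{T1} has order $\sum_t\binom{N_t}2$ in $p$. By Cauchy's formula, the other determinant has order
$$
\sum_{t\ge1}\biggl(\alpha_t+\binom{\alpha_t}2+\binom{\beta_t'}2-\alpha_t\beta_t'\biggr)=\sum_{t\ge1}\binom{\beta_t'-\alpha_t}2.
$$
All terms of these two sums are nonnegative. For $t\le n$ we have $\beta_t'-\alpha_t=n-t-N_t$. We also have $N_t\ge n-2t$, because each of $0,\dots,t-1$ occurs at most once in $-M$ and at most once in $J$. It follows that $N_t^2+(n-t-N_t)^2$ is at least $(n-2t)^2+t^2$ for $t\le n/3$, and it is always at least $(n-t)^2/2$. So the order of $\Delta_n$ in $p$ is at least
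$$
\frac{n^3}2\int_0^{1/3}\bigl((1-2t)^2+t^2\bigr)\,dt+\frac{n^3}4\int_{1/3}^1(1-t)^2\,dt+O(n^2)=\frac{n^3}9+O(n^2).
$$
Consequently $\deg_q\Pi_n\le(\frac23-\frac19)n^3+O(n^2)=\frac59n^3+O(n^2)$.

\smallskip
\emph{The cyclotomic factors.} Read \eqref{CB} and \eqref{T2}, with positive $M$, as identities between Laurent series in $x,z$ over $\ZZ[q^{\pm1},X]$. Each power of $x$ involves only finitely many pairs $(J,M)$. Among $k$ integers, at least $\nu_l(k)=\sum_{i<k}\lfloor i/l\rfloor$ pairs are congruent modulo $l$. By \eqref{T2}, $\Pi_n$ is therefore divisible by $\Phi_l$ to the power $\min_k\bigl(3\nu_l(k)+\nu_l(n-k)\bigr)$.

This minimum is the sum of the $n$ smallest terms of the sequences $\lfloor i/l\rfloor$ and $3\lfloor i/l\rfloor$ taken together. These terms are $0,0,1,2,3,3,4,5,6,6,\dots$, each repeated $l$ times, so the minimum equals $e_l$. Thus $\mathcal C_n$ divides $\Pi_n$. From $\sum_{l\le y}\varphi(l)=3y^2/\pi^2+O(y\log2y)$ we get
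$$
\frac{\deg\mathcal C_n}{n^3}\to\frac1{\pi^2}\sum_{\substack{c\ge2\\ c\not\equiv1\ (\mathrm{mod}\ 4)}}\frac1{c^2}
=\frac1{\pi^2}\Bigl(\frac{\pi^2}6-\frac{\pi^2}{16}-\frac G2\Bigr)=\frac5{48}-\frac G{2\pi^2}.
$$
Finally, $\frac59-\frac5{48}+\frac G{2\pi^2}=\frac5{6\lambda_0}$.

\smallskip
\emph{The length.} On a circle $|q|=\rho<1$ we have
$$
\bigl|\log|\Phi_l(q)|\bigr|\le\sum_{m\ge1}\bigl|\log|1-q^m|\bigr|=O_\rho(1),
$$
and $\sum_le_l=O(n^2\log n)$. Hence
\begin{equation}
\log|\mathcal C_n(q)|=O_\rho(n^2\log n).
\label{cyc}
\end{equation}
By Cauchy's inequality, the length of $\Pi_n^*$ is at most $\rho^{-n^3}e^{O_\rho(n^2\log n)}$. This holds for every $\rho<1$, so the length is $e^{o(n^3)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
Specialize $q,x,z$ and regard $\Pi_n^*$ as a polynomial in $X$. By Lemma~\ref{lem6} and \eqref{cyc},
\begin{equation}
\Pi_n^*(X)=\sum_{k=0}^n\pi_{n,k}(X-\mu)^{n-k},\qquad |\pi_{n,k}|=|p|^{-5k^3/6+o(n^3)},
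\label{coef}
\end{equation}
uniformly in $k$. Put $t_0=(\lambda/\lambda_0)^{1/3}<1$. Let $\theta\in K$, let $e\ge0$ be the order of vanishing of $\Pi_n^*$ at $\theta$, and let $\Xi\in K^*$ be the coefficient of $(X-\theta)^e$ in the Taylor expansion of $\Pi_n^*$. Lemma~\ref{lem7} and \eqref{liou} give
\begin{equation}
|\Xi|\ge|p|^{-5t_0^3n^3/6+o(n^3)}H(\theta)^{-n},
\label{low}
\end{equation}
where the error term does not depend on $\theta$. If $\mu\in K$, take $\theta=\mu$. Then $\Xi=\pi_{n,n}$, and \eqref{low} contradicts \eqref{coef} for large $n$. Hence $\mu\notin K$.

Next let $\theta$ run through a sequence in $K$ tending to $\mu$. Choose $n$ depending on $\theta$ so that $|\mu-\theta|=|p|^{-\tau n^2}$ with $\tau\to\tau_0=\frac52t_0^2$. Consider
$$
\psi(u)=\min_{0\le t\le1}\Bigl(\frac56t^3+(1-t)u\Bigr).
$$
For $u=\frac52t^2$ with $0<t<1$ we have $\psi(u)=u-\frac53t^3$, so $\psi$ is differentiable at $\tau_0$.

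The Mahler measure of a polynomial of degree $n$ differs from its largest coefficient by a factor $e^{O(n)}$. So \eqref{coef} shows that the functions
$$
\psi_n(u)=-\frac1{n^3\log|p|}\int_0^1\log\bigl|\Pi_n^*\bigl(\mu+|p|^{-un^2}\exp(2\pi is)\bigr)\bigr|\,ds
$$
tend to $\psi$ uniformly near $\tau_0$. By Jensen's formula, $\psi_n$ is concave and its slope drops by at least $e/n$ at $u=\tau$. The differentiability of $\psi$ now forces $e=o(n)$.

Differentiating \eqref{coef} $e$ times, we obtain $|\Xi|\le|p|^{-\psi(\tau_0)n^3+o(n^3)}$. Since $\psi(\tau_0)-\frac56t_0^3=(1-t_0)\tau_0$, comparison with \eqref{low} yields
$$
\log H(\theta)\ge\bigl(1-t_0-o(1)\bigr)\log\frac1{|\mu-\theta|}.
$$
An infinite sequence of solutions of the inequality in the theorem would have $H(\theta)\to\infty$, hence $\theta\to\mu$, and would contradict this bound.
\end{proof}

\section{Related questions}
\label{s8}

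One expects $\ell_p(x,z)$ to be transcendental for every algebraic $p$ with $|p|>1$ and all admissible algebraic $x,z$, and the exceptional sets in Theorem~\ref{th1} to be empty. We have not proved this. The sets depend on $d$, so Theorem~\ref{th1} does not establish the transcendence of any single value. Its proof needs many exceptional points to reach a contradiction, and it gives no bound for their heights. For the same reason it does not settle Chowla's conjecture.

Theorem~\ref{th3} treats each point separately, but only for $\lambda<1.6740\dots$. To exclude quadratic values at every rational point for integer $p$, one would have to reach $\lambda=2$. The expected irrationality exponent is $2$. For special parameters, bounds much smaller than $6.34$ are already available \cite{Zu04,KY26}.

The paper \cite{Zu16} asks about the arithmetic of
$$
\mathcal L_p(x,y,z)=\sum_{n=1}^\infty\frac{p^nz^n}{(p^n-x)(p^n-y)}=\frac{\ell_p(x,z)-\ell_p(y,z)}{x-y}.
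$$
Theorem~\ref{th1}(b) and the symmetry of $\ell_p$ give a partial answer. Fix $z\in K^*$ with no positive power in $p^{\ZZ}$. Then $\mathcal L_p(x,y,z)$ is not algebraic of degree at most $d$ over $K$ whenever the admissible numbers $x,y\in K$ lie in distinct classes outside a finite set.

It would also be interesting to describe all the functional identities that can occur in Theorem~\ref{th2}. This would determine the weakest hypothesis under which Theorem~\ref{th1}(c) holds.

\end{document}
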